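\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\pf}{\noindent{\bf Proof:}\quad}

\begin{document}

\begin{center}
{\large Counting Branches Versus Counting Open Sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}
\small
Let $o(X)$ be the number of open subsets of a space $X$. Call an infinite
Hausdorff space exceptional if $o(X)<o(X)^{\omega}$. The question whether
exceptional spaces exist goes back to Hajnal and Juh\'asz. We prove that
(1) in ZFC, no regular space is exceptional, (2) relative to a supercompact
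cardinal, it is consistent that some Urysohn space has exactly
$\aleph_{\omega_1+\omega}$ open sets, and the existence of an exceptional
Urysohn space is equiconsistent with a specific failure of the singular
cardinal hypothesis. The space in (2) is a tree. We find it by proving that
(3) a tree of regular uncountable height $\sigma$ with at least
$\lambda>2^{\sigma}$ branches has a subtree with exactly $\lambda$ branches.
So the gaps displayed by essential Kurepa trees never occur above $2^{\sigma}$.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

Let $\sigma$ be a regular cardinal. A {\em tree of height $\sigma$} is a set
$T$ of sequences of length less than $\sigma$, closed under initial segments
and ordered by inclusion. We write $\hgt(t)$ for the length of $t$, $T_\alpha$
for the set of nodes of length $\alpha$, and $T\res\alpha$ for the set of nodes
of smaller length. The levels may have any size. A {\em subtree} is a subset
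closed under initial segments. A {\em branch} is a chain which meets $T_\alpha$
for every $\alpha<\sigma$, and $\B(T)$ is the set of branches. A set of nodes
is {\em bounded} if it lies in $T\res\alpha$ for some $\alpha<\sigma$.

For a space $X$ let $o(X)$ be the number of its open sets and let $w(X)$ be its
weight. Regular spaces are assumed to be Hausdorff. A space is {\em Urysohn} if
distinct points have neighborhoods with disjoint closures, and {\em totally
separated} if distinct points are separated by a clopen set. Regular spaces and
totally separated spaces are Urysohn. We call an infinite Hausdorff space $X$
{\em exceptional} if $o(X)<o(X)^\omega$. We call a singular cardinal $\mu$
{\em suitable} if $\cf\mu>\omega$ and $\rho^{\cf\mu}<\mu$ for all $\rho<\mu$.

Trees with an intermediate number of branches owe much of their interest to
counting problems in topology. Kunen showed that, under CH, a compact Hausdorff
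space of weight $\omega_1$ can have size strictly between $\omega_1$ and
$2^{\omega_1}$ exactly when some tree of height and size $\omega_1$ has a number
of branches in that interval (see [Ju]). These are the Jech--Kunen trees. Jin
and Shelah [JS] studied essential Kurepa trees, the Kurepa trees with no
Jech--Kunen subtree. By a lemma of Kunen [JS, Lemma 1], the subtrees of a
generic Kurepa tree can omit every number of branches strictly between
$\omega_1$ and $2^{\omega_1}$.

The corresponding counting problem for open sets is older. De Groot asked
whether $o(X)$ is a power of $2$ for every infinite Hausdorff space. The large
hereditarily separable spaces of Hajnal and Juh\'asz [HJ2] show that
consistently it is not. What remained was the question whether at least
\[o(X)^\omega=o(X),\]
that is, whether there are no exceptional spaces (see [HJ1] and [Ju]). Hajnal
and Juh\'asz [HJ1] proved, for a class of spaces containing the Urysohn spaces,
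that an exceptional $X$ yields a suitable $\mu$ with
$\mu^{+\omega}\leqslant o(X)$ and $\mu^{+\omega}<\mu^{\cf\mu}$. In particular
$o(X)\geqslant\aleph_{\omega_1+\omega}$, and the following strong failure of the
singular cardinal hypothesis holds:
\begin{equation}
\mbox{there is a suitable }\mu\mbox{ such that }\mu^{\cf\mu}>\mu^{+\omega}.
\tag{$*$}
\end{equation}
Shelah [Sh2] proved the equation for the number of ideals of an infinite
Boolean algebra and for compact spaces. He also showed that an exceptional space
with $o(X)\geqslant\beth_2$ implies that $0^{\#}$ exists. Since $(*)$ is
consistent relative to large cardinals [Sh1], these results decide the question
neither for regular spaces nor for Urysohn spaces. To our knowledge both cases
have remained open. We settle both, and the answers differ.

In \S1 we show that above $2^\sigma$ the subtrees of a tree of regular
uncountable height $\sigma$ omit no number of branches (Theorem 2). In \S2 we
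prove in ZFC that $o(X)^\omega=o(X)$ for every infinite regular space
(Theorem 7). In \S3 we use Theorem 2 to show that the restriction found by
Hajnal and Juh\'asz is exact for Urysohn spaces: if $\mu$ is suitable, then in a
generic extension every cardinal in $[\mu,\mu^{\cf\mu}]$ is the number of open
sets of a totally separated space (Theorem 10). In \S4 we observe that an old
construction gives an exceptional space without large cardinals, if only the
Hausdorff axiom is required.

We write $Fn(I,2,\kappa)$ for the poset of partial functions from $I$ to $2$ of
size less than $\kappa$. For forcing and the $\Delta$--system lemma see [K].
Three classical facts will be used.

\medskip

(F1) If $\tau$ and $\mu$ are infinite and $\rho^\tau<\mu$ for all $\rho<\mu$,
then $\mu^\tau=\mu$ when $\cf\mu>\tau$, and $\mu^\tau=\mu^{\cf\mu}$ when
$\cf\mu\leqslant\tau$ [Je, Theorem 5.20].

(F2) (Hajnal [H].) If $\rho$ is infinite, $\rho^+<|Y|$, and each $x\in Y$ is
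assigned a set $V_x\subseteq Y$ of size at most $\rho$, then there is a
$D\subseteq Y$ of size $|Y|$ such that $y\notin V_x$ for all distinct
$x,y\in D$.

(F3) (Erd\H{o}s, Dushnik and Miller; see [Je].)
$\sigma\rightarrow(\sigma,\omega)^2$ for every infinite cardinal $\sigma$.

\section{Yes Many Branches, No Gaps Among Subtrees}

To find a subtree with exactly $\lambda$ branches, we take a subtree with at
least $\lambda$ branches whose levels are as small as possible. If it had
$\lambda^+$ branches, then $\lambda$ of them would fit into smaller levels.
Minimizing a function in this way is in the spirit of Galvin and Hajnal [GH],
and the first lemma is an elementary argument of the kind used in pcf theory
[Sh3].

Let $g$ map $\sigma$ to nonzero limit ordinals, and let
$\prod g=\prod_{\alpha<\sigma}g(\alpha)$. A family in $\prod g$ is {\em bounded
on} $E\subseteq\sigma$ if for every $\alpha\in E$ the supremum of its values at
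$\alpha$ is less than $g(\alpha)$.

\begin{lemma}
Suppose $\sigma$ is infinite and $\cf\lambda>2^\sigma$. Then every sequence of
length $\lambda^+$ in $\prod g$ has a subsequence of length $\lambda$ which is
bounded on $\sigma$.
\end{lemma}

\pf For $\nu\in\{\lambda,\lambda^+\}$ let $I_\nu$ be the set of all
$E\subseteq\sigma$ such that every sequence of length $\nu$ in $\prod g$ has a
subsequence of length $\nu$ bounded on $E$. Clearly $I_\nu$ is closed under
subsets and finite unions. Let
\[E^*=\{\alpha<\sigma:\cf g(\alpha)\leqslant 2^\sigma\}.\]
The product $\prod_{\alpha\in E^*}g(\alpha)$ has a pointwise cofinal subset of
size at most $2^\sigma<\cf\nu$. Hence $E^*\in I_\nu$.

\bigskip

{\bf Claim 1.1}\quad Let $D$ be an ultrafilter on $\sigma$ disjoint from
$I_\nu$. Then there is a sequence $\langle f_\xi:\xi<\nu\rangle$ in $\prod g$
such that $|\{\xi:f_\xi\leqslant_D h\}|<\nu$ for every $h\in\prod g$.

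Proof of Claim 1.1:\quad For each $E\in D$ choose
$\langle f^E_\xi:\xi<\nu\rangle$ with no subsequence of length $\nu$ bounded on
$E$. Put
\[f_\xi(\alpha)=\sup\{f^E_\xi(\alpha):E\in D\}\]
for $\alpha\notin E^*$, and $f_\xi(\alpha)=0$ for $\alpha\in E^*$. Since
$|D|\leqslant 2^\sigma$, we have $f_\xi\in\prod g$. Suppose
$f_\xi\leqslant_D h$ for $\nu$ many $\xi$. As $E^*\notin D$, for each such $\xi$
the set $\{\alpha\notin E^*:f_\xi(\alpha)\leqslant h(\alpha)\}$ is in $D$. For
$\nu$ many $\xi$ it is the same set $E$. The corresponding functions $f^E_\xi$
are then bounded on $E$, a contradiction.\quad $\square$ (Claim 1.1)

\bigskip

Suppose an ultrafilter $D$ is disjoint from both $I_\lambda$ and
$I_{\lambda^+}$. Let $\langle f_\xi:\xi<\lambda\rangle$ and
$\langle f'_\zeta:\zeta<\lambda^+\rangle$ be given by the claim. Each $f_\xi$
lies above at most $\lambda$ of the $f'_\zeta$ modulo $D$. So some $f'_\zeta$
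lies above every $f_\xi$ modulo $D$, contrary to the choice of the first
sequence.

There is therefore no such ultrafilter, which means that $\sigma=E_0\cup E_1$
for some $E_0\in I_\lambda$ and $E_1\in I_{\lambda^+}$. Given a sequence of
length $\lambda^+$, pass to a subsequence of the same length bounded on $E_1$.
From its first $\lambda$ terms choose $\lambda$ many which are bounded on
$E_0$.\quad $\square$

\begin{theorem}
Let $T$ be a tree of regular uncountable height $\sigma$, and let $\lambda$ be a
cardinal with $2^\sigma<\lambda\leqslant|\B(T)|$. Then $T$ has a subtree with
exactly $\lambda$ branches.
\end{theorem}

\pf We may assume that $T$ is the union of its branches and that
$|\B(T)|>\lambda$.

Case 1:\quad $\cf\lambda>2^\sigma$.

Consider the subtrees of $T$ which are unions of at least $\lambda$ branches.
Write $U'\prec U$ if $|U'_\alpha|<|U_\alpha|$ for all sufficiently large
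$\alpha$. This relation is well founded because $\cf\sigma>\omega$. Let $U$ be
minimal. The cardinals $|U_\alpha|$ are nondecreasing, and they are eventually
infinite because $\lambda>2^\sigma$.

Let $g(\alpha)=|U_\alpha|+\aleph_0$ and fix injections of $U_\alpha$ into
$g(\alpha)$. Each branch of $U$ now determines an element of $\prod g$. If $U$
had $\lambda^+$ branches, then by Lemma 1 some $\lambda$ of them would give a
family bounded on $\sigma$. Their union $U'$ would satisfy
$|U'_\alpha|<g(\alpha)$ for all $\alpha$, and so $U'\prec U$. Hence $U$ has
exactly $\lambda$ branches.

Case 2:\quad $\cf\lambda\leqslant 2^\sigma$. Then $\lambda$ is singular.

If some level has at least $\lambda$ nodes, choose $\lambda$ of them and one
branch through each. The union of these branches has no other branches, and we
are done.

Otherwise $|T|\leqslant\lambda$. Call a node heavy if more than $\lambda$
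branches pass through it. All but at most $\lambda$ branches consist of heavy
nodes. Since $(2^\sigma)^\sigma<\lambda$, some level contains more than
$2^\sigma$ heavy nodes. Choose distinct heavy nodes $t_i$, $i<\cf\lambda$, on
that level, and successor cardinals $\lambda_i>2^\sigma$ cofinal in $\lambda$.
By Case 1, the tree of nodes comparable with $t_i$ has a subtree $U^i$ with
exactly $\lambda_i$ branches. A branch of $\bigcup_iU^i$ passes through some
$t_i$, and is then a branch of $U^i$. So $\bigcup_iU^i$ has exactly $\lambda$
branches.\quad $\square$

\bigskip

\noindent{\bf Remark:}\quad The essential Kurepa trees of [JS] show that the
hypothesis $\lambda>2^\sigma$ cannot be weakened to $\lambda>\sigma$.

\section{Yes Regularity, No Exceptional Spaces}

The plan of this section is the following. An exceptional Urysohn space has few
open sets locally, once finitely many points are removed. We count its closed
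sets by means of disjoint families of small relatively open pieces. The count
shows that a subspace with many open sets contains a set $P$ with few open sets
whose closure still has many. In a regular space the closure of $P$ has small
weight, and this leads to an infinite descent.

Lemmas 3 to 5 and part (1) of Lemma 6 follow the line of argument of [HJ1] and
[Sh2], and we prove them in the form we need. The new step is part (2) of
Lemma 6.

A family $\langle Z_j:j\in J\rangle$ of nonempty subsets of $X$ is {\em
separated} if each $Z_j$ lies in an open set which misses all the others. An
open subset of a union is determined by its traces on the pieces. So for any
family of subsets of $X$,
\[o\Big(\bigcup_{j\in J}Z_j\Big)\leqslant\prod_{j\in J}o(Z_j).\]
For a separated family equality holds, and hence the product is at most $o(X)$.
In that case $X$ also has a discrete subspace of size $|J|$.

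\begin{lemma}
{\rm(1)} For every infinite cardinal $\nu$, the set
$\{\nu^\tau:\tau\geqslant\omega,\ 2^\tau\leqslant\nu\}$ is finite.

{\rm(2)} Let $\langle\kappa_j:j\in J\rangle$ be nonzero cardinals. Then $J$ can
be partitioned into finitely many blocks such that each block $J'$ either is a
singleton, or is infinite and satisfies $\pi^{|J'|}=\pi$ for
$\pi=\prod_{j\in J'}\kappa_j$.
\end{lemma}

\pf (1) Let $m(\tau)$ be the least cardinal $m$ with $m^\tau\geqslant\nu$. Then
$m(\tau)^\tau=\nu^\tau$. The function $m(\tau)$ is nonincreasing, so it has
finitely many values. Suppose $2^\tau\leqslant\nu<\nu^\tau$ and let $m=m(\tau)$.
Then $m>2^\tau$, and by minimality $\rho^\tau<m$ for all $\rho<m$. As
$m^\tau>\nu\geqslant m$, (F1) gives $\nu^\tau=m^{\cf m}$. This depends only
on $m$.

(2) Well order $J$ so that the $\kappa_j$ are nondecreasing. By the Cantor
normal form, $J$ is a finite union of intervals whose order types are ordinal
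powers of $\omega$. Let $J'$ be an infinite one, let $\tau=|J'|$, and let
$\kappa=\sup_{j\in J'}\kappa_j$. Every nonempty final segment of $J'$ has size
$\tau$, so a recursion of length $\tau$ produces $\tau$ disjoint cofinal subsets
of $J'$. The product over each of them is at least $\kappa$. Hence
$\pi=\kappa^\tau$.\quad $\square$

\bigskip

In Lemmas 4 to 6, $X$ is an exceptional Urysohn space and $\lambda=o(X)$.

Every infinite $A\subseteq X$ has an infinite subset whose points have pairwise
disjoint neighborhoods. Indeed, take two points of $A$ with open neighborhoods
whose closures are disjoint. One of the closures misses infinitely many points
of $A$. Keep that point and its neighborhood, and repeat the step in the
complement of the closure. In particular $\lambda\geqslant 2^\omega$.

Let $\chi$ be the least cardinal with $\chi^\omega>\lambda$. Then
$2^\omega<\chi\leqslant\lambda$, and
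\begin{equation}
\mbox{if }\pi\leqslant\lambda\mbox{ and }\pi^\omega=\pi,\mbox{ then }\pi<\chi.
\tag{$\dagger$}
\end{equation}
It follows that $\rho^\omega<\chi$ for all $\rho<\chi$. By (F1),
$\cf\chi=\omega$.

\begin{lemma}
There are a subspace $Y\subseteq X$ with $o(Y)=\lambda$ and an infinite cardinal
$\nu<\chi$ with the following properties.

{\rm(1)} $w(Y)\leqslant\nu$, and every point of $Y$ has an open neighborhood $V$
in $Y$ with $o(V)\leqslant\nu$.

{\rm(2)} If $Y$ has a discrete subspace of size $\tau$, then
$2^\tau\leqslant\nu$, and for every $\rho\leqslant\nu$ either
$\rho^\tau\leqslant\nu$ or $\rho^\tau\geqslant\chi$.

{\rm(3)} If $\langle Z_j:j\in J\rangle$ is separated in $Y$ and
$o(Z_j)\leqslant\nu$ for all $j$, then $\prod_{j\in J}o(Z_j)\leqslant\nu$.
\end{lemma}

\pf Let $\langle\chi_n:n\in\omega\rangle$ be an increasing sequence of infinite
cardinals with supremum $\chi$. Let $S_n$ be the set of points all of whose open
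neighborhoods $V$ satisfy $o(V)>\chi_n$. If every $S_n$ is infinite, choose
distinct points $x_n\in S_n$. Infinitely many of them have pairwise disjoint
neighborhoods, which gives $\lambda\geqslant\chi^\omega$. So some $S_n$ is
finite. Put $Y=X\smallsetminus S_n$ and $\nu_0=\chi_n$. Then $o(Y)=\lambda$, and
each $x\in Y$ has an open neighborhood $V_x\subseteq Y$ with
$|V_x|\leqslant o(V_x)\leqslant\nu_0$.

By $(\dagger)$, every discrete $D\subseteq Y$ satisfies $2^{|D|}<\chi$. If
$|Y|\geqslant\chi$, then (F2) applied to the sets $V_x$ gives a discrete subspace
of size $|Y|$. Hence $|Y|<\chi$.

\bigskip

{\bf Claim 4.1}\quad The cardinals $2^{|D|}$, for discrete $D\subseteq Y$, are
bounded below $\chi$.

Proof of Claim 4.1:\quad Otherwise there are discrete sets $D_n$ of sizes
$\tau_n$ such that the cardinals $2^{\tau_n}$ are greater than $\nu_0$, strictly
increasing and cofinal in $\chi$. Since $2^{|V_x\cap D_n|}\leqslant\nu_0$, we have
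$|V_x\cap D_n|<\tau_0$. So each $V_x$ meets $D=\bigcup_nD_n$ in at most $\tau_0$
points, while $|D|=\sup_n\tau_n>\tau_0^+$. By (F2) there is a discrete subspace
of size $|D|$. But $2^{|D|}\geqslant\chi$.\quad $\square$ (Claim 4.1)

\bigskip

Choose $\nu_1<\chi$ above $\nu_0$, $|Y|$, $2^\omega$ and the bound in the claim.
By Lemma 3 the set
\[W=\{\nu_1^\tau:\tau\geqslant\omega,\ 2^\tau\leqslant\nu_1\}\]
is finite, and it contains $\nu_1^\omega<\chi$. Let $\nu$ be its largest element
below $\chi$.

The open subsets of the sets $V_x$ form a base of $Y$, so (1) holds. In (2) we
may assume that $\tau$ is infinite. We have $2^\tau\leqslant\nu_1$, and hence
$\nu^\tau\in W$. If $\rho\leqslant\nu<\rho^\tau$, then $\rho^\tau=\nu^\tau$ is an
element of $W$ above $\nu$, so it is at least $\chi$.

For (3), it suffices by Lemma 3 to consider an infinite block, of size $\tau$,
whose product $\pi$ satisfies $\pi^\tau=\pi$. By $(\dagger)$ we have $\pi<\chi$.
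If $\pi>\nu$, then
\[\nu<\pi\leqslant\nu^\tau\leqslant\pi^\tau=\pi<\chi,\]
contrary to (2).\quad $\square$

\bigskip

Fix such $Y$ and $\nu$. Let $Z\subseteq Y$ be infinite. By Lemma 4(1), $Z$ has a
base $\mathcal U$ of size $w(Z)$ such that $o(V)\leqslant\nu$ for all
$V\in\mathcal U$. Let $F$ be closed in $Z$. We call
$\mathcal V\subseteq\mathcal U$ a {\em frame} for $F$ if the sets $F\cap V$, for
$V\in\mathcal V$, are nonempty and pairwise disjoint, and their union is dense in
$F$. Any maximal family with the first two properties has the third. So every
closed set has a frame. The size of a frame is the size of a discrete subspace
of $Y$.

\begin{lemma}
Each $\mathcal V\subseteq\mathcal U$ is a frame for at most $\nu$ closed subsets
of $Z$.
\end{lemma}

\pf For $V\in\mathcal V$ let
$Z_V=V\smallsetminus\bigcup(\mathcal V\smallsetminus\{V\})$. If $\mathcal V$ is a
frame for $F$, then $F\cap V=F\cap Z_V$. So the sets $Z_V$ are nonempty and form
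a separated family, which does not depend on $F$. The set $F$ is the closure of
$\bigcup_{V\in\mathcal V}(F\cap Z_V)$, and $F\cap Z_V$ is closed in $Z_V$. Hence
there are at most $\prod_{V\in\mathcal V}o(Z_V)$ possibilities for $F$. Now apply
Lemma 4(3).\quad $\square$

\begin{lemma}
Suppose $Z\subseteq Y$ and $o(Z)\geqslant\chi$. Then there is a suitable cardinal
$\mu\leqslant w(Z)$ such that

{\rm(1)} $\mu^{+\omega}\leqslant\lambda<\mu^{\cf\mu}$,

{\rm(2)} there is a $P\subseteq Z$ with $o(P)<\mu$ whose closure $K$ in $Z$
satisfies $o(K)\geqslant\chi$.
\end{lemma}

\pf Let $\rho=w(Z)\leqslant\nu$. Suppose that $\rho^\tau\leqslant\nu$ whenever
$Y$ has a discrete subspace of size $\tau$. Then there are at most $\nu$ frames,
and Lemma 5 gives $o(Z)\leqslant\nu$, which is false. So by Lemma 4(2) we have
$\rho^\tau\geqslant\chi$ for some such $\tau$.

Let $\sigma$ be the least cardinal with $\rho^\sigma\geqslant\chi$. Then
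$\sigma>\omega$, and $Y$ has a discrete subspace of size $\sigma$. By Lemma 4(2),
\[2^\sigma\leqslant\nu\quad\mbox{and}\quad\rho^{<\sigma}\leqslant\nu.\]
Let $\mu$ be the least cardinal with $\mu^\sigma\geqslant\chi$. Then
$2^\sigma<\mu\leqslant\rho$, and by minimality $\kappa^\sigma<\mu$ for all
$\kappa<\mu$. Since $\mu^\sigma>\mu$, (F1) shows that $\cf\mu\leqslant\sigma$ and
\[\chi\leqslant\mu^\sigma=\mu^{\cf\mu}\leqslant\rho^{\cf\mu}.\]
Hence $\cf\mu=\sigma$ and $\mu$ is suitable. As $\chi$ is a limit cardinal above
$\mu$, we have
\[\mu^{+\omega}\leqslant\chi\leqslant\lambda<\chi^\omega\leqslant\mu^\sigma.\]
This proves (1).

Let $\mathcal K$ be the family of closures in $Z$ of the sets $P\subseteq Z$ with
$o(P)<\mu$.

\bigskip

{\bf Claim 6.1}\quad $|\mathcal K|\geqslant\chi$.

Proof of Claim 6.1:\quad Let $F$ be closed in $Z$, with frame $\mathcal V$. The
sets $F\cap V$, for $V\in\mathcal V$, form a separated family. Apply Lemma 3(2)
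to the cardinals $o(F\cap V)$, and let $\mathcal V_0$ be the union of the blocks
of size less than $\sigma$. Then $|\mathcal V_0|<\sigma$. The product $\pi$ over
any other block satisfies
\[\pi^\sigma=\pi\leqslant\lambda<\mu^\sigma,\]
so $\pi<\mu$. There are finitely many blocks. Hence the set
$P=F\cap\bigcup(\mathcal V\smallsetminus\mathcal V_0)$ satisfies $o(P)<\mu$.

Let $F_0$ be the closure of $F\cap\bigcup\mathcal V_0$. Then $\mathcal V_0$ is a
frame for $F_0$, and $F$ is the union of $F_0$ and the closure of $P$. By Lemma 5,
at most $\rho^{<\sigma}\cdot\nu=\nu$ closed sets have a frame of size less than
$\sigma$. So $\chi\leqslant o(Z)\leqslant\nu\cdot|\mathcal K|$.\quad $\square$
(Claim 6.1)

\bigskip

If $o(P_n)<\mu$ for all $n\in\omega$, then
$o(\bigcup_nP_n)\leqslant\prod_no(P_n)<\mu$, because $\mu$ is suitable. So the
terms of any $\omega$--sequence from $\mathcal K$ are closed subsets of a single
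$K\in\mathcal K$. If $o(K)<\chi$ for every $K\in\mathcal K$, we get
\[\chi^\omega\leqslant|\mathcal K|^\omega\leqslant
\sum_{K\in\mathcal K}o(K)^\omega\leqslant\lambda\cdot\chi=\lambda,\]
contrary to the choice of $\chi$. This proves (2).\quad $\square$

\begin{theorem}
If $X$ is an infinite regular space, then $o(X)^\omega=o(X)$.
\end{theorem}

\pf Suppose $X$ is exceptional, and let $\chi$ and $Y$ be as above. Among the
subspaces $Z\subseteq Y$ with $o(Z)\geqslant\chi$ choose one of least weight. Let
$\mu$, $P$ and $K$ be given by Lemma 6. Since $K$ is regular, its regular open
sets form a base. Since $P$ is dense in $K$, a regular open subset of $K$ is
determined by its trace on $P$. Therefore
\[w(K)\leqslant o(P)<\mu\leqslant w(Z).\]
But $o(K)\geqslant\chi$, which contradicts the choice of $Z$.\quad $\square$

\section{Yes Exceptional Urysohn Spaces, No Singular Cardinal Hypothesis}

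Our aim now is a space with just as many closed sets as a given tree has
branches. We first force a zero--dimensional topology on a large tree, in which
each level has few closed sets. Next we use Theorem 2 to choose a subtree with
$\lambda$ branches. Last, we declare these branches closed. The work lies in
showing that the last step creates only $\lambda$ closed sets.

Part (2) of the next lemma adapts the known constructions of large spaces of
small hereditary density ([HJ2], [JuS]). Part (3) makes every closed set bounded
or co--bounded, as in Ostaszewski's space [O].

Let $\sigma$ be regular and uncountable, and let $\theta=\sigma^+$. Fix a regular
$\kappa<\sigma$ such that $\tau^{<\kappa}<\sigma$ for all $\tau<\sigma$. One can
always take $\kappa=\omega$, and other values are needed only for the remark at
the end of the section. Note that $\sigma^{<\kappa}=\sigma$. So the
$\Delta$--system lemma applies to families of $\sigma$ many, and of $\theta$
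many, sets of size less than $\kappa$.

Suppose subsets $C_{\beta,\xi}$ of a tree $T$ are given for $\beta<\sigma$ and
$\xi<\theta$. For a finite partial function $\varepsilon$ from
$\sigma\times\theta$ to $2$, let
\[[\varepsilon]=\{x\in T:(\forall(\beta,\xi)\in\dom\varepsilon)
(x\in C_{\beta,\xi}\leftrightarrow\varepsilon(\beta,\xi)=1)\}.\]
These sets form a base for a topology $\mathcal T_0$ on $T$ in which every
$C_{\beta,\xi}$ is clopen.

\begin{lemma}
Let $M$ be a model of $2^\sigma=\theta$. In $M$ let $T$ be a tree of height
$\sigma$ with $|T|\leqslant 2^\theta$, and let
$\mathbb P=Fn(\sigma\times\theta\times\sigma\times\theta,2,\kappa)$. If $G$ is
$\mathbb P$--generic over $M$, then in $M[G]$ there are sets
$C_{\beta,\xi}\subseteq T$ with the following properties.

{\rm(1)} They separate the points of $T$.

{\rm(2)} Every subset of a level of $T$ has a $\mathcal T_0$--dense subset of
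size at most $\sigma$.

{\rm(3)} Suppose that for each $i<\sigma$ we are given a node
$y_i\in[\varepsilon_i]$ of height at least $i$, and a finite set $a_i\subseteq T$
whose members have distinct heights, all at least $i$. Then
$a_i\subseteq[\varepsilon_j]$ for some $i<j$.
\end{lemma}

\pf In $M$ assign distinct subsets of $\theta$ to the nodes of $T$. Since
$2^{<\theta}=\theta$, we can code their initial segments by ordinals below
$\theta$. This gives functions $f_x:\theta\rightarrow\theta$, for $x\in T$, such
that for $x\neq y$ we have $f_x(\xi)\neq f_y(\xi)$ for all sufficiently large
$\xi$. Let $c=\bigcup G$ and define
\[C_{\beta,\xi}=\{x\in T:\hgt(x)\leqslant\beta\mbox{ and }
c(\beta,\xi,\hgt(x),f_x(\xi))=1\}.\]
Observe that
\begin{equation}
\mbox{if }x\in[\varepsilon],\ (\beta,\xi)\in\dom\varepsilon\mbox{ and }
\beta<\hgt(x),\mbox{ then }\varepsilon(\beta,\xi)=0.\tag{$\ddagger$}
\end{equation}

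Let $x\neq y$, let $\beta$ be above both heights, and let $p\in\mathbb P$. Choose
a $\xi$ which does not occur in $p$ and satisfies $f_x(\xi)\neq f_y(\xi)$. Then an
extension of $p$ forces $x\in C_{\beta,\xi}$ and $y\notin C_{\beta,\xi}$. This
proves (1).

\bigskip

{\bf Claim 8.1}\quad Statement (2) holds.

Proof of Claim 8.1:\quad If it fails for a subset of $T_\alpha$, we can
recursively choose $x_i\in T_\alpha\cap[\varepsilon_i]$, for $i<\theta$, such that
$x_i\notin[\varepsilon_j]$ whenever $i<j$. Let $p$ force this about some names.
In $M$ choose $p_i\leqslant p$ deciding $x_i$ and $\varepsilon_i$. After thinning
out and renumbering, we may assume that the $p_i$ are pairwise compatible, and
that the sets $\dom\varepsilon_i$ form a $\Delta$--system with a root $R$ on which
all the $\varepsilon_i$ agree. By compatibility the nodes $x_i$ are distinct.

Choose $\gamma<\theta$ above all ordinals occurring in the $p_i$ for $i<\kappa$,
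and so large that for every $\xi>\gamma$ the values $f_{x_i}(\xi)$, $i<\kappa$,
are distinct. The set $\sigma\times(\gamma+1)$ has size $\sigma$. So there is a
$j\geqslant\kappa$ such that $\xi>\gamma$ for all
$(\beta,\xi)\in\dom\varepsilon_j\smallsetminus R$. For $i<\kappa$ let
\[Q_i=\{(\beta,\xi,\alpha,f_{x_i}(\xi)):
(\beta,\xi)\in\dom\varepsilon_j\smallsetminus R,\ \beta\geqslant\alpha\}.\]
These sets are pairwise disjoint, and $Q_i$ misses $\dom p_i$. Since
$|p_j|<\kappa$, some $Q_i$ also misses $\dom p_j$. Extend $p_i\cup p_j$ to a
condition $q$ by giving each $(\beta,\xi,\alpha,f_{x_i}(\xi))\in Q_i$ the value
$\varepsilon_j(\beta,\xi)$.

Then $q$ forces $x_i\in[\varepsilon_j]$. The requirements in $R$ are met because
$x_i\in[\varepsilon_i]$. Those with $\beta<\alpha$ are met by $(\ddagger)$ applied
to $x_j$. The rest are met by the definition of $q$. This contradicts the choice
of $p$.\quad $\square$ (Claim 8.1)

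\bigskip

{\bf Claim 8.2}\quad Statement (3) holds.

Proof of Claim 8.2:\quad Suppose $p$ forces that some names form a counterexample.
In $M$ choose $p_i\leqslant p$ deciding $a_i$, $y_i$ and $\varepsilon_i$. Let
$S_i\subseteq\sigma$ consist of the first and third coordinates of the elements of
$\dom p_i$, the first coordinates of the elements of $\dom\varepsilon_i$, and the
heights of the nodes in $a_i\cup\{y_i\}$. There is an $I\subseteq\sigma$ of size
$\sigma$ such that the $p_i$, $i\in I$, are pairwise compatible and the $S_i$,
$i\in I$, form a $\Delta$--system with a root $R$.

Choose $i\in I$ above $\sup R$. Then choose $j\in I$ above $\sup S_i$ such that
every element of $S_j\smallsetminus R$ is above $\sup S_i$. Note that $i<j$. Let
$x\in a_i$ and $(\beta,\xi)\in\dom\varepsilon_j$. The height of $x$ belongs to
$S_i\smallsetminus R$, so it does not belong to $S_j$.

If $\beta\in R$, then $\beta$ is below the heights of both $x$ and $y_j$. So
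$x\notin C_{\beta,\xi}$, and $\varepsilon_j(\beta,\xi)=0$ by $(\ddagger)$.

If $\beta\notin R$, then $\beta>\sup S_i\geqslant\hgt(x)$. The quadruple
$(\beta,\xi,\hgt(x),f_x(\xi))$ is outside $\dom p_i$ because of its first
coordinate, and outside $\dom p_j$ because of its third. Different triples
$(\beta,\xi,x)$ give different quadruples, since the members of $a_i$ have
distinct heights.

So we can extend $p_i\cup p_j$ by giving each of these quadruples the value
$\varepsilon_j(\beta,\xi)$. The resulting condition forces
$a_i\subseteq[\varepsilon_j]$, a contradiction.\quad $\square$ (Claim 8.2)

\bigskip

This completes the proof of the lemma.\quad $\square$

\bigskip

For a subtree $U$ of $T$, let $X(U)$ be the set $U$ with the topology whose basic
open sets are
\[([\varepsilon]\cap U)\smallsetminus(b_1\cup\dots\cup b_k),\qquad
k\in\omega,\quad b_1,\dots,b_k\in\B(U).\]

\begin{lemma}
Suppose the sets $C_{\beta,\xi}$ satisfy statement {\rm(3)} of Lemma 8. Let $U$ be
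a subtree of $T$ and let $F$ be closed in $X(U)$. Then for some $\beta<\sigma$,
either $F\supseteq U\smallsetminus(U\res\beta)$, or $F\smallsetminus(U\res\beta)$
is covered by finitely many branches of $U$.
\end{lemma}

\pf Assume that $U\smallsetminus F$ is unbounded. For each $i<\sigma$ choose
$y_i\in U\smallsetminus F$ of height at least $i$. Since $F$ is closed, there are
$\varepsilon_i$ and $k_i\in\omega$ such that $y_i\in[\varepsilon_i]$ and
$F\cap[\varepsilon_i]$ is covered by $k_i$ branches. Passing to a subsequence, we
may assume that all the $k_i$ equal some $k$.

Call a set wide if it consists of $k+1$ pairwise incomparable nodes of distinct
heights. A wide set cannot be covered by $k$ branches. So no wide subset of $F$
lies in any $[\varepsilon_j]$. By statement (3), there is a $\gamma<\sigma$ such
that $F'=F\smallsetminus(U\res\gamma)$ has no wide subset.

Let $A\subseteq F'$ be unbounded, and choose $\sigma$ many nodes of $A$ with
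distinct heights. They include no infinite antichain, so by (F3) they include a
chain of size $\sigma$. Thus some branch of $U$ meets $A$ in an unbounded set.

If no finite set of branches covers all but a bounded part of $F'$, we can apply
this observation $k+1$ times, removing the branches already found at each step. We
get distinct branches $b_0,\dots,b_k$, each meeting $F'$ in an unbounded set. Choose
nodes in $F'\cap b_0,\dots,F'\cap b_k$ of distinct heights, above a level on which
these branches are pairwise different. These nodes form a wide subset of $F'$, a
contradiction.\quad $\square$

\begin{theorem}
Let $M$ be a model in which $\mu$ is suitable, and let $\sigma=\cf\mu$. Then $M$
has a generic extension with the following properties.

{\rm(1)} All cardinals above $(2^\sigma)^M$ are preserved, $\mu$ remains suitable
of cofinality $\sigma$, and $\mu^\sigma$ is unchanged.

{\rm(2)} For every cardinal $\lambda$ with $\mu\leqslant\lambda\leqslant\mu^\sigma$
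there is a totally separated space with exactly $\lambda$ open sets.
\end{theorem}

\pf First force with $Fn(\mu\times\theta,2,\theta)$, and call the extension $M_1$.
This poset adds no sequences of length $\sigma$ and has the $(2^\sigma)^+$--chain
condition. So (1) holds for $M_1$. In $M_1$ we also have $2^\sigma=\theta$ and
$2^\theta\geqslant\mu$.

In $M_1$ let $\langle\mu_\alpha:\alpha<\sigma\rangle$ be an increasing sequence of
infinite cardinals with supremum $\mu$, and let
\[T=\bigcup_{\beta<\sigma}\prod_{\alpha<\beta}\mu_\alpha.\]
The levels of $T$ have size less than $\mu$, and $T$ has $\mu$ nodes and
$\mu^\sigma$ branches. Let $M_1[G]$ be the extension given by Lemma 8. The poset
$\mathbb P$ has size $\theta$ and has the $\sigma$--chain condition. So it preserves
cardinals and cofinalities from $\sigma$ on. By counting names, the value of
$\rho^\sigma$ in $M_1[G]$ is at most the value of $(\rho\cdot\theta)^\sigma$ in
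$M_1$. Hence (1) holds for $M_1[G]$.

Work in $M_1[G]$, and let $\mu\leqslant\lambda\le\mu^\sigma$. The tree $T$ has at
least $\lambda$ branches, and $\lambda>2^\sigma$. By Theorem 2 it has a subtree $U$
with exactly $\lambda$ branches. The space $X(U)$ is totally separated by
Lemma 8(1). Every branch of $U$ is closed, so $o(X(U))\geqslant\lambda$.

A branch meets a level in one point, and points are $\mathcal T_0$--closed. So
$X(U)$ and $\mathcal T_0$ induce the same topology on $U_\alpha$. By Lemma 8(2),
\[o(U_\alpha)\leqslant(|U_\alpha|+2)^\sigma<\mu.\]
Since $\mu$ is suitable, it follows that
$o(U\res\beta)\leqslant\prod_{\alpha<\beta}o(U_\alpha)<\mu$ for every
$\beta<\sigma$.

Now use Lemma 9. A closed set of the first kind is determined by $\beta$ and its
trace on $U\res\beta$. A closed set of the second kind is determined by these data,
a finite set of branches, and a subset of the union of those branches. Therefore
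\[o(X(U))\leqslant\sigma\cdot\mu\cdot\lambda\cdot 2^\sigma=\lambda.\quad\square\]

\begin{corollary}
{\rm(1)} The following are equiconsistent over ZFC: there is an exceptional Urysohn
space; there is an exceptional totally separated space; the statement $(*)$.

{\rm(2)} If a supercompact cardinal is consistent, then it is consistent that some
totally separated space has exactly $\aleph_{\omega_1+\omega}$ open sets. In ZFC,
no exceptional Urysohn space has fewer open sets than this.
\end{corollary}

\pf (1) An exceptional Urysohn space implies $(*)$, by Lemma 6(1) with $Z=Y$. If
$\mu$ witnesses $(*)$, apply Theorem 10 with $\lambda=\mu^{+\omega}$. This cardinal
has cofinality $\omega$, so $\lambda<\lambda^\omega$ by K\"onig's theorem.

(2) Shelah [Sh1] proved that, relative to a supercompact cardinal, for any
$\alpha$ with $\omega_1\leqslant\alpha<\omega_2$ it is consistent that
$\aleph_{\omega_1}$ is a strong limit and
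$2^{\aleph_{\omega_1}}=\aleph_{\alpha+1}$. Take $\alpha=\omega_1+\omega$, and
apply Theorem 10 with $\mu=\aleph_{\omega_1}$ and $\kappa=\omega$. The forcing
preserves $\omega_1$ and collapses only countably many cardinals, all below $\mu$.
So $\mu^{+\omega}$ is still $\aleph_{\omega_1+\omega}$. The last assertion follows
from Lemma 6(1), since every suitable cardinal is at least
$\aleph_{\omega_1}$.\quad $\square$

\bigskip

\noindent{\bf Remark:}\quad The forcing of Theorem 10 adds no sequences of length
less than $\kappa$. Take $\kappa=\beth_\omega^+$ and $\sigma=(2^{\beth_\omega})^+$.
Start with a supercompact $\mu$ such that $2^\mu>\mu^{+\omega}$, and change its
cofinality to $\sigma$ by Magidor's forcing [M]. This adds no subsets of $\sigma$
and keeps $\mu$ a strong limit. Theorem 10 then gives an exceptional totally
separated space with more than $\beth_\omega$ open sets. So the conclusion
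``$0^{\#}$ exists'' in Shelah's theorem cannot be improved to a contradiction,
unless a supercompact cardinal is inconsistent.

\section{A New Use of an Old Construction}

The Urysohn property was used in \S2 only to find infinitely many disjoint
neighborhoods. Without it large cardinals are unnecessary. The space below is a
version of the Luzin set construction by which Roitman [R] and Kunen and Roitman
[KR] obtained Hausdorff spaces whose spread is not attained. We only count its open
sets. The count may well be known, and we include it because it completes the
comparison of the three separation axioms.

\begin{theorem}
If ZFC is consistent, then it is consistent that some Hausdorff space has exactly
$\aleph_{\omega+\omega}$ open sets.
\end{theorem}

\pf Over a model of GCH, use Easton's product to make
$2^{\aleph_n}=\aleph_{\omega+n+1}$ for all $n\in\omega$. The first factor adds
$\aleph_{\omega+1}$ Cohen reals over the extension by the other factors. From these
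reals we get a set $X\subseteq(2^\omega)^\omega$ of size $\aleph_\omega$ such that
distinct points of $X$ differ in every coordinate, and every uncountable subset of
$X$ is somewhere dense.

Partition $X$ into sets $S_n$ of size $\aleph_n$. Let the basic neighborhoods of
$x\in S_m$ be the sets
\[\{x\}\cup\Big(B\cap\bigcup_{n<m}S_n\Big),\]
where $B$ is a basic open box containing $x$ which restricts no coordinate below
$m$. Such a set contains a basic neighborhood of each of its points, so this
defines a topology. Distinct points $x\in S_n$ and $y\in S_m$, with
$n\leqslant m$, are separated by means of coordinate $m$. So $X$ is Hausdorff. Each
$S_n$ is discrete, and hence
$o(X)\geqslant\sup_n2^{\aleph_n}=\aleph_{\omega+\omega}$.

Let $F$ be closed and uncountable. Some $F\cap S_n$ is uncountable, so it is dense,
in the product topology, in a basic box $B_0$. Choose $k>n$ such that $B_0$
restricts only coordinates below $k$. If $y\in S_m$ and $m\geqslant k$, then every
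box $B$ allowed for $y$ meets $B_0$. So every neighborhood of $y$ meets $F$, and
$y\in F$. Thus $F$ contains all but finitely many of the sets $S_m$. It follows that
\[o(X)\leqslant\aleph_\omega^{\,\omega}+\sum_{k\in\omega}2^{\aleph_k}
=\aleph_{\omega+\omega}.\quad\square\]

\begin{thebibliography}{JuS}

\bibitem[GH]{GH} F. Galvin and A. Hajnal, Inequalities for cardinal powers,
{\em Ann. of Math.} 101 (1975), 491--498.

\bibitem[H]{H} A. Hajnal, Proof of a conjecture of S. Ruziewicz, {\em Fund. Math.}
50 (1961), 123--128.

\bibitem[HJ1]{HJ1} A. Hajnal and I. Juh\'asz, On the number of open sets,
{\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 16 (1973), 99--102.

\bibitem[HJ2]{HJ2} A. Hajnal and I. Juh\'asz, A consistency result concerning
hereditarily $\alpha$--separable spaces, {\em Indag. Math.} 35 (1973), 301--307.

\bibitem[Je]{Je} T. Jech, {\em Set Theory}, third edition, Springer, 2003.

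\bibitem[JS]{JS} R. Jin and S. Shelah, Essential Kurepa trees versus essential
Jech--Kunen trees, {\em Ann. Pure Appl. Logic} 69 (1994), 107--131.

\bibitem[Ju]{Ju} I. Juh\'asz, Cardinal functions II, in {\em Handbook of
Set--Theoretic Topology}, North--Holland, 1984, 63--109.

\bibitem[JuS]{JuS} I. Juh\'asz and S. Shelah, How large can a hereditarily
separable or hereditarily Lindel\"of space be?, {\em Israel J. Math.} 53 (1986),
355--364.

\bibitem[K]{K} K. Kunen, {\em Set Theory: An Introduction to Independence Proofs},
North--Holland, 1980.

\bibitem[KR]{KR} K. Kunen and J. Roitman, Attaining the spread at cardinals of
cofinality $\omega$, {\em Pacific J. Math.} 70 (1977), 199--205.

\bibitem[M]{M} M. Magidor, Changing cofinality of cardinals, {\em Fund. Math.} 99
(1978), 61--71.

\bibitem[O]{O} A. J. Ostaszewski, On countably compact, perfectly normal spaces,
{\em J. London Math. Soc.} (2) 14 (1976), 505--516.

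\bibitem[R]{R} J. Roitman, Attaining the spread at cardinals which are not strong
limit, {\em Pacific J. Math.} 57 (1975), 545--551.

\bibitem[Sh1]{Sh1} S. Shelah, The singular cardinals problem: independence results,
in {\em Surveys in Set Theory}, London Math. Soc. Lecture Note Ser. 87, 1983,
116--134.

\bibitem[Sh2]{Sh2} S. Shelah, Remarks on the numbers of ideals of Boolean algebra
and open sets of a topology, in {\em Around Classification Theory of Models},
Lecture Notes in Math. 1182, Springer, 1986, 151--187.

\bibitem[Sh3]{Sh3} S. Shelah, {\em Cardinal Arithmetic}, Oxford University Press,
1994.

\end{thebibliography}

\end{document}
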